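\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\begin{document}
\title{Comment on the number of inflection directions at the quasisaddles of pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Minimization of $W=|\nabla V|^2$, where $V$ is the potential energy, was proposed as a way of assigning a saddle point to each configuration of a supercooled liquid.\cite{Angelani00,Broderix00} Doye and Wales found that it usually ends instead at a non-stationary point (NSP), that is, a local minimum with $W>0$.\cite{Doye02} Angelani {\it et al.\/} called these points quasisaddles and reported that they can have several directions of zero curvature.\cite{Angelani02} Doye and Wales replied that, translations aside, there should be exactly one, unless symmetry or an accidental degeneracy intervenes, and they supported this rule with data for 256 atoms.\cite{Doye03} Later computations agreed,\cite{Angelani03} and the rule is now used to remove one mode from the spectra of NSP's.\cite{Coslovich19} We know of no proof of it for pair potentials.

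At a critical point of $W$ the gradient $g$ and Hessian $H$ of $V$ obey $Hg=0$, so a non-zero $g$ is a zero mode. A second zero mode would be unlikely if $H$ were an arbitrary symmetric matrix. For a pair potential, however, like bonds of equal length have the same tension and stiffness, and equal lengths can occur with or without symmetry. The closest rigorous work that we know avoids this difficulty. It concerns true stationary points of planar triangulated networks with a separate interaction on each edge.\cite{Chen}

In this note we prove the rule for generic isotropic pair potentials, in free space and in any periodic box, and show that no exception is needed for symmetry. We also show that the rule is false for an open set of potentials with a cutoff, where a connected NSP of $n$ particles can have $n-1$ zero modes.

Let $n\ge2$ particles, with any assignment of species, move in $\R^d$ (a cluster) or in a box $\R^d/\Lambda$. In a cluster a bond $e$ is a pair $i<j$, with vector $x_e=x_i-x_j$. In a box it also carries a lattice vector $\lambda$, and $x_e=x_i-x_j+\lambda$. All lengths $\ell_e=|x_e|$ are positive. We take $V=\sum_e\phi_{\alpha\beta}(\ell_e)$, where $\alpha,\beta$ are the species joined by $e$, and
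\begin{equation}
\phi_{\alpha\beta}(r)=\phi^0_{\alpha\beta}(r)+\sum_{j=1}^J c_{\alpha\beta j}\,e^{-jr^2}.
\label{family}
\end{equation}
The $\phi^0_{\alpha\beta}$ are arbitrary smooth functions on $r>0$. In a box we require them and each of their derivatives to be $O(r^{-d-\delta})$ for some $\delta>0$. To remove translations, we treat configurations $X$ and displacements $Y$ as $n\times d$ matrices with zero column sums, with $\langle Y,Z\rangle=\tr Y^TZ$. The Hessian acts on this space. Our first result is the following.

\smallskip
{\bf Theorem 1.} {\it Fix $n$, $d$, the species, the box (if any) and $\phi^0$. There is a $J$ such that, for Lebesgue-almost every coefficient vector $c$, every configuration with $g\ne0$ and $Hg=0$ satisfies
\begin{equation}
\ker H=\R g,\qquad C\equiv V'''(g,g,g)\ne0 .
\label{main}
\end{equation}
For clusters $J=3n(n-1)/2$ suffices.}
\smallskip

The coefficients may be as small as desired, no configuration is excluded, and the point need not be a minimum of $W$. The proof follows the usual scheme of parametric transversality,\cite{GG} with the stress matrices of rigidity theory.\cite{Connelly} The work lies in bounding the codimension. We use the standard facts that semialgebraic sets are preserved by projection, split into finitely many smooth manifolds, and have dimension at most that of the base plus the largest fibre.\cite{BCR}

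We begin with a count common to both geometries. Fix $X$. Group the bonds into {\em classes}, each consisting of all bonds with a given length and pair of species, and consider finitely many classes $a=1,\dots,m$. Let $\omega_a,\kappa_a,\nu_a$ be the first three derivatives of the pair potential with respect to $u=r^2/2$ at that length. We call $(\omega,\kappa,\nu)\in\R^{3m}$ the {\em jet}, and for now treat it as a free variable.

For a bond joining $i$ and $j$, write $y_e=y_{ij}=y_i-y_j$ and define the strain $s_e(Y)=x_e\cdot y_e=\langle b_e,Y\rangle$. Let $L_e$ be the $n\times n$ Laplacian matrix of the edge $ij$. Let $b_a$ and $L_a$ be the sums of $b_e$ and $L_e$ over a class, and put $K_aY=\sum_{e\in a}s_e(Y)b_e$ and $\Omega=\sum_a\omega_aL_a$. Then
\begin{align}
g&=\sum_a\omega_ab_a,\qquad H=\Omega+\sum_a\kappa_aK_a,\label{gH}\\
C&=\sum_a\sum_{e\in a}\left[\nu_as_e(g)^3+3\kappa_as_e(g)|g_e|^2\right].
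\end{align}
A {\em solution} is a jet with $g\ne0$ and $Hg=0$. It is {\em bad} if Eq.~(\ref{main}) fails.

Let $T\subset\R^m$ be a $k$-dimensional linear space, each of whose elements $t$ is realized by a displacement $Y$ with $s_e(Y)=t_a$ for all $e\in a$. Below, $T$ will contain the directions in which $X$ can move while equal lengths stay equal. Our aim is to show that bad jets have codimension greater than $k$. With $\gamma_a=\langle b_a,g\rangle$,
\begin{equation}
\langle Y,b_a\rangle=|a|\,t_a,\qquad \langle Y,K_ag\rangle=t_a\gamma_a .
\label{pair}
\end{equation}
Colour a class red if $\gamma_a=0$ and blue otherwise. Let $F$ be the red set and $F^c$ the blue set. Write $\rk(F)$ for the dimension of the projection of $T$ on the coordinates in $F$, and let $\rho(\omega)=\dim\spn\{K_ag\}$.

The conditions $\gamma_a=0$, $a\in F$, confine $\omega$ to a linear space whose codimension is $\dim\spn\{b_a:a\in F\}$. By Eq.~(\ref{pair}) this is at least $\rk(F)$. For each $\omega$, the equation $Hg=0$ either has no solution or confines $\kappa$ to an affine space of codimension $\rho$, and Eq.~(\ref{pair}) gives $\rho\ge\rk(F^c)$. Solutions with red set $F$ therefore have codimension at least
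\begin{align}
&\dim\spn\{b_a:a\in F\}+\rk(F^c)\nonumber\\
&\qquad\ge\rk(F)+\rk(F^c)\ge k .
\label{count}
\end{align}
One more unit of codimension is needed. For the smallest possible red set, $F_0=\{a:b_a=0\}$, it comes from a single example. Put $\rho^+(\omega)=\dim\spn\{\Omega g,K_1g,\dots,K_mg\}$. Call a solution a {\em seed} if $\rho=k$, $\ker H=\R g$, and $\sum_{e\in a}s_e(g)^3\ne0$ for some class $a$.

\smallskip
{\bf Lemma.} {\it Bad jets with red set $F_0$ have codimension greater than $k$ if $\rho^+>k$ for some $\omega$. The same holds if $\rho^+\le k$ for all $\omega$ and a seed exists.}
\smallskip

To see this, note that $t_a=0$ for $a\in F_0$, so $\rho\ge k$ whenever $F=F_0$. Solutions lying over a proper algebraic subset of $\omega$-space thus have codimension greater than $k$. In the first case $\rho^+>k$ outside such a subset, and there a solution requires $\rho=\rho^+>k$.

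In the second case, choose a $k\times k$ minor $\Delta(\omega)$ of the matrix with columns $K_ag$ that is non-zero at the seed. The set $\Delta=0$ is again a proper algebraic subset. Elsewhere $\rho=\rho^+=k$, and Cramer's rule parametrizes the solutions rationally by $\omega$, $\nu$ and $m-k$ of the $\kappa_a$. At the seed, some minor of $H$ of order $(n-1)d-1$ is non-zero, and $\nu$ can be chosen to make $C\ne0$. The product of this minor and $C$ is then a non-zero rational function of the parameters that vanishes at every bad jet. This proves the Lemma.

We shall also use two elementary facts. One is that a graph and its complement cannot both be disconnected. The other is a standard property of parallel drawings:\cite{Whiteley} if the points $z_i$ are not collinear, then
\begin{equation}
y_{ij}\in\R z_{ij}\ \text{for all }i,j\quad\Longrightarrow\quad Y\in\R Z .
\label{parallel}
\end{equation}
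Indeed, coincident points have equal $y_i$ and can be merged. The three ratios of $y_{ij}$ to $z_{ij}$ agree in every non-degenerate triangle, and two collinear pairs with a common vertex can be compared through a point off their line.

Consider now a cluster, with all its classes. Here $b_e=L_eX$ and $g=\Omega X$. Also $F_0$ is empty, since $\langle b_a,X\rangle>0$. The vector $u=(\ell_a^2/2)$ determines $X$ up to an orthogonal transformation, because $P=XX^T$ depends linearly on $u$ through $\tr(L_eP)=\ell_e^2$. For each partition into classes and each rank of $X$, the attainable vectors $u$ form a semialgebraic cone. We divide it into finitely many smooth semialgebraic cones $S$, and take $T$ to be the tangent space to $S$ at $u$. As the rank of $P$ is constant on $S$, each $t\in T$ gives a variation $\delta P=XY^T+YX^T$, and this $Y$ realizes $t$.

For $F=\emptyset$ we need only find a seed, assuming $\rho^+\le k$ for all $\omega$. If $X$ is not collinear, take $\omega_a=1$ and $\kappa_a=-\ell_a^{-2}$. Then $g=nX$, all strains are positive, $\rho=k$, and
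\begin{equation}
\langle Y,HY\rangle=\sum_e\left[|y_e|^2-(x_e\cdot y_e)^2/\ell_e^2\right].
\end{equation}
By Eq.~(\ref{parallel}) the kernel is $\R g$, as required.

If $X$ is collinear, number the particles in order along the line. The Hessian splits into a longitudinal block $\sum_a(\omega_a+\kappa_a\ell_a^2)L_a$ and $d-1$ transverse copies of $\Omega$. The longest bond $\{1,n\}$ is a class by itself, so we may take $\Omega=L_{1n}$. The strains $s_e(g)$ are then non-negative, and are positive on all bonds containing $1$ or $n$. These blue bonds form a connected graph, so $\rk(F^c)=k$ and $\rho=k$.

Let $\Pi=n^{-1}\sum_eL_e$, which is the identity on vectors with zero sum. Choose $\kappa$ to make the longitudinal block $\Pi-L_{1n}/2$, whose kernel is spanned by $g$. Now add a small positive constant to every $\omega_a$, adjusting $\kappa$ by Cramer's rule to keep $Hg=0$. The longitudinal kernel stays one-dimensional and $\Omega$ becomes positive definite. The result is a seed.

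It remains to treat a non-empty red set $F$. Its complement is also non-empty, since $|g|^2=\sum_a\omega_a\gamma_a$. We claim that the solutions have codimension greater than $k$ for all $u$ outside a lower-dimensional subset of $S$. If not, their codimension is exactly $k$ throughout a non-empty open set $S'\subset S$. By Eq.~(\ref{count}), two things then hold on $S'$:

(i) $T$ is the product of its red and blue projections;

(ii) solutions exist for all $\omega$ in a non-empty open subset of the linear space $\{\gamma_a=0,\ a\in F\}$.

Since $S$ is a cone, $u\in T$. By (i), the vector $u_F$ obtained by setting the blue coordinates of $u$ to zero is also in $T$. This holds throughout $S'$, so the line $u+\tau u_F$ stays in $S'$ for small $|\tau|$. Write the corresponding matrices as $P_\tau=X_\tau X_\tau^T=P+\tau P_F$. At each $\tau$ we have $P_F=X_\tau Y^T+YX_\tau^T$ for a displacement $Y$ realizing $t=u_F$. Every product $t_a\gamma_a$ vanishes, so taking the inner product of $Hg=0$ with $Y$ leaves
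\begin{equation}
\tr(\Omega^2P_F)=0 .
\label{null}
\end{equation}
By (ii), this polynomial identity holds for every $\omega$ with $\gamma_a=0$ on $F$ at $X_\tau$.

Let ${\cal R}=\spn\{L_a:a\in F\}$, and consider the least-squares problem
\begin{equation}
E(\tau)=\min_{\Omega\in\Pi+{\cal R}}\tr(\Omega^2P_\tau).
\end{equation}
A minimizer $\Omega_\tau$ satisfies $\gamma_a=\tr(L_a\Omega_\tau P_\tau)=0$ for $a\in F$, and hence Eq.~(\ref{null}). Thus $E(\tau')\le\tr(\Omega_\tau^2P_{\tau'})=E(\tau)$ for all small $\tau$ and $\tau'$. So $E$ is constant, and $\Omega_0$ is a minimizer for every small $\tau$. Consequently
\begin{equation}
\tr(D\Omega_0P)=\tr(D\Omega_0P_F)=0\quad\text{for all }D\in{\cal R}.
\end{equation}
Taking $D=\Pi-\Omega_0$ and using Eq.~(\ref{null}) gives $\tr(\Omega_0P)=E(0)$ and $\tr(\Omega_0P_F)=0$.

Let $L_{\rm r}$ and $L_{\rm b}$ be the Laplacians of the red and blue graphs, so that $L_{\rm r}+L_{\rm b}=n\Pi$. The matrix $\Omega_0$ has weight $1/n$ on each blue bond. Moreover $\tr[L_e(P-P_F)]$ equals $\ell_e^2$ on blue bonds and zero on red ones. Hence
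\begin{equation}
E(0)=\tr[\Omega_0(P-P_F)]=\langle X,L_{\rm b}X\rangle/n .
\end{equation}
On the other hand, the trial matrix $L_{\rm b}/n\in\Pi+{\cal R}$ gives
\begin{equation}
E(0)\le\langle X,L_{\rm b}X\rangle/n-\langle X,L_{\rm b}L_{\rm r}X\rangle/n^2 .
\end{equation}
The two Laplacians commute and are positive semidefinite, so these relations force $L_{\rm b}L_{\rm r}X=0$. One of the two graphs is connected, and its Laplacian is invertible on vectors with zero sum. The other Laplacian therefore annihilates $X$. This is impossible, because its graph contains a bond of positive length. The claim follows.

We have shown that the bad pairs $(u,\text{jet})$ have codimension greater than $k=\dim S$ in $S\times\R^{3m}$. The derivative of $\sum_{j\le J}c_je^{-2ju}$, unless identically zero, has at most $J-1$ real zeros counted with multiplicity. For $J\ge3m$ the coefficients in Eq.~(\ref{family}) can therefore produce any jet, and the map $(u,c)\mapsto(u,\text{jet})$ is a submersion. The preimage of the bad set has smaller dimension than $c$-space, so its projection on $c$-space has measure zero. There are finitely many cones $S$, which proves Theorem 1 for clusters.

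If each pair has its own Lennard-Jones potential $Ar^{-12}-Br^{-6}$, every class is a single bond, and $A$ and $B$ control $\omega$ and $\kappa$ independently. The statement $\ker H=\R g$ does not involve $\nu$. It therefore holds in such clusters for almost every choice of well depths and diameters, with no added perturbation.

We turn to a periodic box, where each class is finite but there are infinitely many classes. Let $T$ be the space of displacements whose strains are constant on every class, identified with those strains. Let ${\cal K}$ be the span of all the $K_a$. Let ${\cal J}$ be the space of triples $(\nabla V,\nabla^2V,\nabla^3V)$ at $X$ produced by finitely supported jets.

These spaces are finite-dimensional, so there is an integer $R$ for which the classes of length at most $R$ already give the same $T$, ${\cal K}$ and ${\cal J}$. We enlarge $R$ until, for each pair $ij$, these bonds include a $3\times\dots\times3$ block of lattice translates, and then call $X$ {\em saturated} at $R$. No non-zero quadratic polynomial vanishes on such a block, so it is not contained in two hyperplanes. We apply the count to the $m$ classes of length at most $R$.

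For any colouring, each pair has either red or blue bond vectors that span $\R^d$. Give the pair such a colour. One of the two resulting graphs on the particles is connected. If the red graph is connected, a displacement with no red strain vanishes, so $\rk(F)=k$. Since
\[
\sum_a\langle g,K_ag\rangle=\sum_es_e(g)^2>0,
\]
we also have $\rho\ge1$, and the codimension exceeds $k$. If the blue graph is connected, then $\rk(F^c)=k$, and Eq.~(\ref{count}) exceeds $k$ unless $F=F_0$.

By the Lemma, it is again enough to find a seed when $\rho^+\le k$ for all $\omega$. We may suppose that some $g\ne0$ is possible. Then $k\ge\rho\ge1$, and we can choose a non-zero $Z\in T$.

For each integer $q\ge0$, the weights $s_e(Z)^{2q}/\ell_e^{2q+2}$ are constant on all classes. Use them as stiffnesses $\kappa$ on all bonds shorter than $R'$, divide by the number of lattice points in a ball of radius $R'$, and let $R'\to\infty$. The bond directions become uniformly distributed, and ${\cal K}$ is closed. Thus ${\cal K}$ contains the quadratic form
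\begin{equation}
Y\mapsto\sum_{i<j}\int(\theta\cdot z_{ij})^{2q}(\theta\cdot y_{ij})^2\,d\theta ,
\end{equation}
where $\theta$ runs over the unit sphere. This is a positive multiple of the Hessian of $\sum_{i<j}|z_{ij}|^{2q+2}$ with respect to $Z$. By linear combination and Hermite interpolation in $|z_{ij}|^2$, the space ${\cal K}$ contains
\begin{equation}
\sum_{i<j}\left[p_1(|z_{ij}|)\,|y_{ij}|^2+p_2(|z_{ij}|)\,(z_{ij}\cdot y_{ij})^2\right]
\label{forms}
\end{equation}
for arbitrary functions $p_1$ and $p_2$. In particular it contains the identity. For any $K\in{\cal K}$ the vector $KZ$ is a combination of the $b_a$, because $Z\in T$. So every such $KZ$, including $Z$ itself, is a possible gradient.

We now choose $g$, together with a positive semidefinite $K^*\in{\cal K}$ whose kernel is $\R g$. If the $z_i$ are not collinear, take $g=Z$, $p_1=1$ and $p_2(r)=-r^{-2}$ for $r>0$. Equation (\ref{parallel}) gives the required kernel.

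If the $z_i$ lie along a unit vector $v$, let $n_+$ and $n_-$ be the numbers of points at the two extremes. Let $L$ be the Laplacian of the complete bipartite graph between these two groups. The operator $K=L\otimes vv^T$ is of the form (\ref{forms}), with $p_1=0$ and $p_2$ supported at the largest separation. Its largest eigenvalue is $n_++n_-$, which is simple and has eigenvector $KZ$. Take $g=KZ$ and $K^*=1-K/(n_++n_-)$.

In both cases each $g_{ij}$ is a non-negative multiple of $z_{ij}$, so no class contains strains $s_e(g)$ of opposite sign. Any class with a non-zero strain is therefore blue and has $\sum_{e\in a}s_e(g)^3\ne0$. If $Y\in T$ has no blue strain, then $s_e(g)s_e(Y)=0$ on every block, so $y_{ij}=0$ whenever $g_{ij}\ne0$. Those pairs form a connected graph, so $Y=0$. Hence $\rk(F^c)=k$, and $\rho=\rho^+=k$ for any $\omega$ that produces $g$. We can thus solve $Hg=0$ for $\kappa$. Adding a large multiple of $K^*$ to $H$ gives a seed. Bad triples therefore have codimension greater than $\dim T$ in ${\cal J}$.

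To pass from triples to coefficients, we check that the Gaussians in Eq.~(\ref{family}) span ${\cal J}$. Suppose a linear functional on ${\cal J}$ annihilates the triples of all the Gaussians for one pair of species. Then
\[
\sum_a(A_aj+B_aj^2+D_aj^3)\,e^{-j\ell_a^2}=0\quad\text{for all }j\ge1,
\]
where $A_a,B_a,D_a$ are fixed non-zero multiples of its values on the three generators belonging to class $a$, and grow at most polynomially with $\ell_a$. Letting $j\to\infty$ shows that they all vanish, starting from the shortest class. Hence the Gaussians span ${\cal J}$.

The Gaussian triples are entire functions of $X$. The sets on which the first $J$ of them, for all pairs of species, have at most a given rank are therefore analytic, and decrease with $J$. A decreasing sequence of complex analytic sets is stationary on each compact set.\cite{Demailly} So a single $J$ suffices for all configurations in a closed cell.

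For each integer $R$, let ${\cal J}_R$ be the space of triples produced by the bonds of length at most $R$. Divide the configurations in a cell into finitely many semialgebraic manifolds $S$. We require these bonds, their classes, and the dimensions of ${\cal J}_R$ and its bad subset to be constant on each $S$. If $S$ contains a point saturated at $R$, its tangent space there lies in $T$. The bad set then has codimension greater than $\dim S$ in the vector bundle ${\cal J}_R$ over $S$.

Projecting the true triple orthogonally on ${\cal J}_R$ maps $(X,c)$ smoothly into this bundle. At saturated points the projection changes nothing, and the map is a submersion. On the open set where it is a submersion, the argument used for clusters shows that only a null set of $c$ meets the bad set. Every configuration is saturated at some $R$, and there are countably many pairs $(R,S)$. This completes the proof of Theorem 1.

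The theorem also fixes the shape of the surface at an NSP. The second derivative of $W$ along $g$ is $2C$, so $C>0$, and the NSP is a true point of inflection. Together with $\ker H=\R g$, this makes it a non-degenerate fold\cite{Wales01} of the tilted energy $V-\langle g,X\rangle$, with $g$ held fixed. Furthermore $g$ is invariant under every symmetry of the configuration. The zero mode is therefore totally symmetric, and the eigenvalues that symmetry makes degenerate are never zero.

Secondly, we show that the perturbation in Theorem 1 cannot in general be confined within a prescribed cutoff.

\smallskip
{\bf Theorem 2.} {\it Let $\phi$ be smooth and vanish for $r\ge r_c$. Suppose that $\phi'$ has a non-degenerate local minimum $f_+$ at $r_+$ and a non-degenerate local maximum $f_-$ at $r_-$, with $f_+>2f_->0$ and $r_++r_->r_c$. For every $n\ge2$, the straight chain of identical particles with spacings $r_+,r_-,r_+,\dots$ is a strict local minimum of $W$ modulo rigid motions. It has $W>0$ and $\dim\ker H=n-1$.}
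\smallskip

Such potentials exist, since the hypotheses constrain $\phi'$ only near two points inside the cutoff. The hypotheses also survive every $C^3$-small perturbation with the same cutoff. The chain may be placed in any box large enough to separate it from its images.

Near the chain only consecutive particles interact. Let $f_i>0$ be the tension in bond $i$ and $v_i$ its unit vector, and set $f_0=f_n=0$. Then
\begin{equation}
W=\sum_{i=1}^{n}(f_i-f_{i-1})^2+2\sum_{i=2}^{n-1}f_if_{i-1}(1-v_i\cdot v_{i-1}).
\end{equation}
The second sum is non-negative and vanishes only for a straight chain. The first is positive and convex in the tensions, with derivatives $2(2f_i-f_{i-1}-f_{i+1})$. These derivatives are positive on the $r_+$ bonds and negative on the $r_-$ bonds. A small change of length raises the tension in the former and lowers it in the latter, so it increases $W$. The minimum is therefore strict.

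Every bond has $\phi''=0$, so the whole longitudinal block of $H$ vanishes. The transverse blocks are Laplacians of a path with positive weights $f_i/\ell_i$, and are non-singular once translations are removed. This proves Theorem 2.

Now perturb such a potential by coefficients $c\to0$ to which Theorem 1 applies. The strict minimum persists as a nearby NSP. That NSP has exactly one zero eigenvalue, but it has $n-2$ further eigenvalues that tend to zero with $c$. Hence, for $n\ge3$, no fixed tolerance can count inflection directions correctly for all potentials, even among those that obey the rule.

The rule of Doye and Wales is therefore a theorem for generic pair potentials, including mixtures of identical particles in a cubic box, and it holds at symmetric configurations too. Its failures in Theorem 2 are caused by neither symmetry nor accident, since they persist under all small perturbations with the same cutoff. Neither theorem decides the question for one prescribed potential, such as the truncated binary Lennard-Jones model used in simulations. For that model the evidence of Refs.~\onlinecite{Doye03} and \onlinecite{Angelani03} remains numerical.

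\end{document}
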